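# The exact range of Whitehead's theorem for finite-dimensional Peano continua

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that Whitehead's theorem holds for locally $k$-connected continua of dimension at most $d$ if and only if $k\ge d-1$. In particular it fails for two-dimensional Peano continua, which solves a problem of Brazas and Mitra. The positive half extends Eda's theorem on one-dimensional Peano continua to every dimension. We also construct a noncontractible three-dimensional Peano continuum all of whose homotopy groups vanish, answering a question of Eda, Karimov and Repovš.

## 1. Introduction

A *continuum* is a nonempty compact connected metric space. A space is $LC^k$ if every neighborhood $U$ of a point contains a neighborhood $V$ of that point such that all maps $S^j\to V$, $0\le j\le k$, are null-homotopic in $U$. On a compact metric space this condition holds uniformly. The *Peano continua* are the $LC^0$ continua. We answer two questions.

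1. Is every weak homotopy equivalence between finite-dimensional Peano continua a homotopy equivalence? (Brazas and Mitra [3, Problem 1.1].)
2. Is there a noncontractible finite-dimensional Peano continuum whose homotopy groups are all trivial? (Eda, Karimov and Repovš [7, Problem 4.5], [11, Problem 5.1].)

Both are recorded as unresolved in the 2026 paper [4]. The best previous results are as follows.

- Whitehead's theorem holds for $LC^d$ continua of dimension at most $d$, because these are ANRs.
- It holds for one-dimensional Peano continua (Eda [6]) and for planar ones (Kent [12]).
- It fails for infinite-dimensional Peano continua (Karimov and Repovš [11]).
- Eda, Karimov and Repovš constructed a noncontractible, simply connected, cell-like two-dimensional Peano continuum, but its second homotopy group is nontrivial [7].

**Main Theorem.** *Let $d\ge1$ and $k\ge0$. For the class of $LC^k$ continua of dimension at most $d$, the following are equivalent.*

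1. *Every weak homotopy equivalence $X\to Y$ is a homotopy equivalence.*
2. *Whenever there is a weak homotopy equivalence $X\to Y$, the spaces $X$ and $Y$ are homotopy equivalent.*
3. *$k\ge d-1$.*

For $d=1$ this is Eda's theorem. For $d\ge2$ it follows from Theorem A with $n=d$ and Theorem B with $n=d-1$. As in [3], the *wild set* $\mathbf w_n(X)$ consists of the points $x$ for which some sequence of essential maps $S^n\to X$, based at $x$, converges to $x$.

**Theorem A.** *Let $n\ge2$, and let $X$ and $Y$ be $LC^{n-1}$ continua of dimension at most $n$. Every weak homotopy equivalence $f:X\to Y$ is a homotopy equivalence, and it maps $\mathbf w_n(X)$ homeomorphically onto $\mathbf w_n(Y)$.*

For example, every weak self-equivalence of the Menger compactum $\mu^n$, $n\ge 2$, is a homeomorphism, since all its points are wild.

**Theorem B.** *For every $n\ge1$ there is a weak homotopy equivalence between two $(n+1)$-dimensional $LC^{n-1}$ continua that are not homotopy equivalent.*

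**Theorem C.** *For every $n\ge1$ there is a noncontractible $(n+2)$-dimensional $LC^{n-1}$ continuum that has trivial shape and trivial homotopy groups.*

Taking $n=1$ answers the first question in the least possible dimension, and the second in dimension three. The spaces of Theorem C have no wild points. So Whitehead's theorem cannot be repaired by also requiring a shape equivalence and homeomorphisms of all wild sets.

The counterexamples let an earring of spheres slide along a polyhedron $B$. The weak homotopy type sees only homology of $B$, while homotopies of the whole space see its fundamental group. For Theorem A, we use infinite sums of Whitehead products to show that the inverse of $f_*$ sends small spheres to small spheres.

Throughout, $H_*$ is singular homology and $\check H$ denotes Čech theory. Coefficients are integers unless stated otherwise, and $I=[0,1]$.

## 2. The counterexamples

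Fix $n\ge1$. Let $E=\bigcup_{k\ge1}S_k\subset\mathbb R^{n+1}$ be the $n$-dimensional earring, a shrinking wedge of $n$-spheres with common point $o$. Let $q_k:E\to S_k$ collapse the other spheres. The space $E$ is $(n-1)$-connected [9], and $o$ has a basis of neighborhoods homotopy equivalent to $E$.

We use the invariance theorem of Brazas and Mitra [3, Theorem 4.6 and its proof].

**(W)** *Mutually inverse homotopy equivalences between $X$ and $Y$ restrict to mutually inverse homotopy equivalences between $\mathbf w_n(X)$ and $\mathbf w_n(Y)$.*

### 2.1. The construction

For a compact connected polyhedron $P$ and a nonempty subpolyhedron $B$, put
$$T(P,B)=(P\times\{o\})\cup(B\times E)\subset P\times E .$$

**Lemma 2.1.** *The space $T=T(P,B)$ is an $LC^{n-1}$ continuum of dimension $\max(\dim P,\ n+\dim B)$, and $\mathbf w_n(T)=B\times\{o\}$.*

*Proof.* The dimension follows from the countable sum theorem. Points outside $B\times\{o\}$ have polyhedral neighborhoods. A point $(b,o)$ with $b\in B$ has a basis of neighborhoods $T\cap(U\times V)$, where $U$ is a small open star at $b$ and $V\simeq E$. The conical contraction of $(U,U\cap B)$ deforms such a neighborhood onto $\{b\}\times V$, which is $(n-1)$-connected. Finally, projection to $E$ shows that the spheres $\{b\}\times S_k$ are essential. ∎

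**Lemma 2.2.** *Let $\Phi:(P',B')\to(P,B)$ be a map of such pairs, with $\pi_1P$ finite and $\Phi:P'\to P$ a homotopy equivalence. Let $\tilde B'$ and $\tilde B$ be the preimages of $B'$ and $B$ in the universal covers. If a lift of $\Phi$ induces an isomorphism $H_*(\tilde B')\to H_*(\tilde B)$, then*
$$\Phi\times\mathrm{id}:T(P',B')\to T(P,B)$$
*is a weak homotopy equivalence.*

*Proof.* The space $T(\tilde P,\tilde B)$ is a regular cover of $T(P,B)$ with group $\pi_1P$, and likewise for the primed pair. The lifted map is equivariant. So we may assume that $P$ and $P'$ are simply connected and that $B'\to B$ is a homology isomorphism.

Since $B\subset P$ is a cofibration, $T(P,B)$ is naturally homotopy equivalent to the double mapping cylinder of $P\leftarrow B\to B\times E$. By van Kampen's theorem, its fundamental group is a free product of copies of $\pi_1E$, one for each component $B_i$ of $B$. Hence $\Phi\times\mathrm{id}$ is an isomorphism on $\pi_1$.

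Let $\mathcal L$ be a local coefficient system on $T(P,B)$. It is constant on $P$ and on $B$. On $B_i\times E$ it is pulled back from a system $\mathcal L_i$ on $E$, because $\pi_1B_i$ acts trivially. By the Eilenberg–Zilber theorem,
$$C_*(B_i\times E;\mathcal L)\simeq C_*(B_i)\otimes C_*(E;\mathcal L_i)$$
naturally. Thus the maps $P'\to P$, $B'\to B$ and $B'\times E\to B\times E$ all induce isomorphisms on homology with coefficients in $\mathcal L$. By Mayer–Vietoris, so does $\Phi\times\mathrm{id}$.

A map of path-connected spaces that induces isomorphisms on $\pi_1$ and on homology with all local coefficients is a weak homotopy equivalence. ∎

**Example 2.3.** These lemmas already answer the first question. Let $B$ be a figure eight in a disc $D^2$, with $\pi_1B=\langle x,y\rangle$. Let $\varphi:B\to B$ induce
$$x\mapsto x,\qquad y\mapsto y^2xy^{-1}x^{-1}.$$
It is the identity on homology. It is not surjective on $\pi_1$: the epimorphism onto $\mathrm{Sym}(3)$ given by $x\mapsto(12)$, $y\mapsto(123)$ kills $\varphi_*(y)$.

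Extend $\varphi$ to $\Phi:D^2\to D^2$. By Lemma 2.2, $\Phi\times\mathrm{id}$ is a weak self-equivalence of $T(D^2,B)$. It restricts to $\varphi$ on the wild set, so by (W) it is not a homotopy equivalence. For $n=1$, this space is a two-dimensional Peano continuum in $\mathbb R^4$.

### 2.2. Proof of Theorem C

Let $A$ be a compact acyclic two-dimensional polyhedron with $\pi_1A\ne1$. One example is the presentation complex of the binary icosahedral group $\langle a,b\mid a^5=b^3=(ab)^2\rangle$. Choose a vertex $a_0$, let $CA$ be the cone on $A$, and put
$$Z=T(CA,A)\big/(\{a_0\}\times E).$$
Write $z$ for the collapsed point. We identify $A$ with the image of $A\times\{o\}$, so that $a_0=z$.

The images of $T(CA,A)\cap(U\times E)$, for small open stars $U$ at $a_0$, form a basis of contractible neighborhoods of $z$. By Lemma 2.1, $Z$ is therefore an $LC^{n-1}$ continuum of dimension $n+2$.

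**Homotopy groups and shape.** The inclusion $\{a_0\}\times E\subset T(CA,A)$ is a weak homotopy equivalence, by Lemma 2.2 applied to $(\{a_0\},\{a_0\})\to(CA,A)$. It is also a cofibration, being the composite of the cofibrations
$$\{a_0\}\times E\subset A\times E\subset T(CA,A).$$
So $Z$ is homotopy equivalent to its mapping cone, which is simply connected and acyclic. By the Hurewicz theorem, all homotopy groups of $Z$ vanish.

Replacing $E$ by $S_1\cup\dots\cup S_m$ gives finite complexes $Z_m$. They are weakly contractible by the same argument, hence contractible. Since $Z=\varprojlim Z_m$, it has trivial shape.

**Noncontractibility.** Suppose that $H:Z\times I\to Z$ is a homotopy from the identity to a constant map. Put
$$h=H|_{A\times I},\qquad \Omega=h^{-1}(Z\setminus\{z\}).$$
Let $q:Z\setminus\{z\}\to E$ be the projection. For $(a,t)\in\Omega$ and all large $k$, the map
$$S_k\to S_k,\qquad e\mapsto q_k\,q\,H([a,e],t),$$
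is defined. Let $d_k(a,t)$ be its degree.

Each point of $\Omega$ has a path-connected neighborhood on which these maps are defined for all $k$ beyond one fixed bound. For those $k$, the function $d_k$ is constant on that neighborhood. Hence
$$\Omega_1=\{(a,t)\in\Omega:\ d_k(a,t)=1\text{ for all large }k\}$$
is both open and closed in $\Omega$. It contains $(A\setminus\{a_0\})\times\{0\}$ and misses $A\times\{1\}$.

We claim that $h(\Omega_1)\subset A$. The complement $Z\setminus A$ is the union of the open sets $(CA\setminus A)\times\{o\}$ and $(A\setminus\{a_0\})\times(S_j\setminus\{o\})$, $j\ge1$. On each of them, $q_kq$ is constant for all large $k$. So $h(a,t)\notin A$ implies $d_k(a,t)=0$ for all large $k$, which proves the claim.

Define $G:A\times I\to A$ to be $h$ on $\Omega_1$ and $a_0$ elsewhere. It agrees with $h$ on the closed set $\Omega_1\cup h^{-1}(z)$, and it is constant on the closed complement of $\Omega_1$. So $G$ is continuous. It is a contraction of $A$, contradicting $\pi_1A\ne1$. ∎

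### 2.3. Proof of Theorem B

Let $R$ be a wedge of five circles, and let $F=\pi_1R$ have basis $x_1,\dots,x_5$. For an epimorphism $\rho:F\to\pi$, let $R_\rho$ be the corresponding cover of $R$, a Cayley graph of $\pi$.

**Lemma 2.4.** *There are a finite group $\pi$, epimorphisms $\rho,\rho':F\to\pi$, and a based map $\varphi:R\to R$ with $\rho\varphi_*=\rho'$, such that:*

1. *no automorphism $\theta$ of $F$ satisfies $\rho\theta=\rho'$;*
2. *the lift $R_{\rho'}\to R_\rho$ of $\varphi$ is a homology isomorphism.*

Step 2 below is an instance of a phenomenon found by Cossey, Gruenberg and Kovács [5], and Step 3 is a case of a theorem of Warfield [15]. We include the short proofs.

*Proof.* **Step 1: the group.** Let $N$ be the intersection of all normal subgroups of $F$ with quotient $A_5$. If there are $r$ of them, then $2\le r<\infty$ and $\pi=F/N\cong A_5^r$. Let $\rho$ be the quotient map. Since $N$ is characteristic, there is a homomorphism
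$$\operatorname{Aut}F\to\operatorname{Aut}\pi=\mathrm{Sym}(5)\wr\mathrm{Sym}(r).$$
The target maps onto $(\mathbb Z/2)^2$. The source has abelianization $\mathbb Z/2$, as for every free group of finite rank at least three. So some $\omega\in\operatorname{Aut}\pi$ is not in the image, and $\rho'=\omega\rho$ satisfies (1).

**Step 2: the augmentation ideal $\mathfrak a$ of $\Lambda=\mathbb Z\pi$ is generated as a left ideal by three elements.** Choose generators $g_2,g_3,g_5$ of $A_5$ of orders $2,3,5$ with $g_2g_3g_5=1$. Any two of the subgroups $Q_p=\langle g_p\rangle^r$ generate $\pi$. Put
$$e_p=p^r-\sum_{g\in Q_p}g\ \in\mathfrak a .$$
Then $(g-1)e_p=p^r(g-1)$ for $g\in Q_p$. Therefore $\mathfrak a/\sum_p\Lambda e_p$ is annihilated by each of $6^r$, $10^r$ and $15^r$, and so it is zero.

**Step 3: if $e_1,\dots,e_s$ generate a left $\Lambda$-module $M$ and $m\ge s+2$, then $GL_m(\Lambda)$ carries every generating $m$-tuple of $M$ to $(e_1,\dots,e_s,0,\dots,0)$.**

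By Bass's theorem [2], $\Lambda$ has stable rank at most two. This means that if $t\ge3$ and $\sum_{i\le t}\Lambda c_i=\Lambda$, then $\sum_{i<t}\Lambda(c_i+b_ic_t)=\Lambda$ for suitable $b_i$.

Let $s=1$, and write the tuple as $(c_1e_1,\dots,c_me_1)$. There is $c$ with $ce_1=0$ and $\Lambda c+\sum\Lambda c_i=\Lambda$. After adding left multiples of $c$ to the $c_i$, we may assume $\sum\Lambda c_i=\Lambda$. A second use of stable rank, followed by elementary operations, carries $(c_1,\dots,c_m)$ to $(1,0,\dots,0)$.

For $s>1$, apply induction to $M/\Lambda e_s$. We obtain a generating tuple $(v_i)$ with $v_i\in e_i+\Lambda e_s$ for $i<s$. The quotient of $M$ by $M'=\sum_{i<s}\Lambda v_i$ is generated by $e_s$. It is also generated by the remaining $m-s+1\ge3$ entries. By the case $s=1$, we can make those entries equal to $(e_s,0,\dots,0)$ modulo $M'$. Subtracting combinations of $v_1,\dots,v_{s-1}$ makes this exact. Finally, subtract multiples of $e_s$ from $v_1,\dots,v_{s-1}$.

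**Step 4: the map.** Both $(\rho(x_i)-1)_i$ and $(\rho'(x_i)-1)_i$ generate $\mathfrak a$. By Steps 2 and 3 there is $(m_{ij})\in GL_5(\Lambda)$ with
$$\rho'(x_i)-1=\sum_jm_{ij}(\rho(x_j)-1).$$
The cellular chain group $C_1(R_\rho)$ has a $\Lambda$-basis $\epsilon_j$ with $\partial\epsilon_j=\rho(x_j)-1$. The chain $\sum_jm_{ij}\epsilon_j$ has boundary $\rho'(x_i)-1$. Since $R_\rho$ is connected, it is the chain of an edge path from $1$ to $\rho'(x_i)$.

Let $\varphi$ send the $i$th circle to the projection of this path. Then $\rho\varphi_*=\rho'$. The lift of $\varphi$ is the identity on $0$-chains and is given by $(m_{ij})$ on $1$-chains. This proves (2). ∎

Now choose a finite two-complex $K$ with $\pi_1K=\pi$ and a map $j:R\to K$ inducing $\rho$. We take $j$ and $\varphi$ to be given by edge paths. Form two polyhedral pairs.

- $P$ is $K$ with two mapping cylinders of $j$ attached, and $B=R_1\sqcup R_2$ is the union of their free ends.
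- $P'$ is $K$ with the mapping cylinders of $j$ and $j\varphi$ attached, and $B'=R_1'\sqcup R_2'$ is the union of their free ends.

Let $\Phi:P'\to P$ be the identity on $K$ and on the first cylinder, and $\varphi\times\mathrm{id}$ on the second. Put $X=T(P',B')$ and $Y=T(P,B)$. By Lemmas 2.1, 2.2 and 2.4(2), these are $(n+1)$-dimensional $LC^{n-1}$ continua, and $\Phi\times\mathrm{id}:X\to Y$ is a weak homotopy equivalence.

The wild set of $Y$ has two components, and the inclusion of either one is homotopic in $Y$ to a homotopy equivalence onto the other. By (W), this property is a homotopy invariant.

Suppose $X\simeq Y$. Then $X$ has the same property. Retracting $X$ onto $K$, we obtain a homotopy equivalence $\psi:R\to R$ with $j\psi\simeq j\varphi$. Thus $\rho\psi_*$ and $\rho'$ differ by an inner automorphism of $\pi$. As $\rho$ is onto, this can be absorbed into an inner automorphism of $F$. That contradicts Lemma 2.4(1). ∎

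## 3. Homology in the top dimension

From now on $n\ge2$. In this section $X$ is an $LC^{n-1}$ continuum of dimension at most $n$, embedded in a Euclidean space $\mathbb R^\ell$.

We write $B(x,r)$ for an open ball in $X$, and $O_\theta(C)$ for the open $\theta$-neighborhood of $C$ in $\mathbb R^\ell$. A *sphere* is a map from $S^n$; we also regard it as a singular cycle. Its diameter is that of its image.

### 3.1. Supports

For a compact metric space $C$ of dimension at most $n$, put
$$M(C)=\check H_n(C)=\operatorname{Hom}(\check H^n(C),\mathbb Z).$$
The identification holds for compact polyhedra of dimension at most $n$, and $C$ is an inverse limit of these. The group $\check H^n(C)$ is countable, so $M(C)$ is a Polish group under pointwise convergence. For $C\subset\mathbb R^\ell$ we also have $M(C)=\varprojlim_\theta H_n(O_\theta(C))$.

For open $U\subset X$, let $J(U)$ be the image of $\check H^n(X,X\setminus U)=\check H^n_c(U)$ in $\check H^n(X)$. The group $\check H_c^{n+1}$ vanishes on every open subset of $X$. The exact sequence of a pair, Mayer–Vietoris and compactness of supports therefore give
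$$\check H^n(X\setminus U)=\check H^n(X)/J(U),\qquad J\Big(\bigcup_iU_i\Big)=\sum_iJ(U_i).$$

For $\alpha\in M(X)$, define $\operatorname{supp}\alpha$ to be the complement of the largest open $U$ with $\alpha(J(U))=0$. For closed $C\subset X$, it follows that
$$M(C)\to M(X)\text{ is injective, with image }\{\alpha:\operatorname{supp}\alpha\subset C\}.\tag{3.1}$$
In particular, only $0$ has empty support. For a map $f$ between two such continua, $\operatorname{supp}f_*\alpha\subset f(\operatorname{supp}\alpha)$.

A singular $n$-cycle $z$ in $X$ has a class $[z]\in M(X)$, supported in the union of the images of its simplices. Call $z$ *invisible* if $[z]=0$.

Every element of $\check H^n(X)$ extends over some $O_\theta(X)$. Consequently, uniformly convergent spheres have convergent classes, and spheres with diameters tending to $0$ have classes tending to $0$.

### 3.2. Two standard consequences of local connectivity

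**Lemma 3.1.** *For every $\eta>0$, all sufficiently small $\theta>0$ have the following properties, for every closed $C\subset X$.*

1. *Every singular $n$-cycle in $O_\theta(C)$ is homologous in $O_\eta(C)$ to a cycle in $X\cap O_\eta(C)$.*
2. *Every singular $n$-cycle in $X\cap O_\theta(C)$ that bounds in $O_\theta(C)$ is homologous in $X\cap O_\eta(C)$ to a finite sum of spheres of diameter less than $\eta$.*

*Proof.* If $\theta<\eta/3$ is small, every map from a finite complex of dimension at most $n$ into $O_\theta(X)$ is $\eta/3$-close to a map into $X$. The new map can be taken to agree with the old one on a given subcomplex already mapped into $X$. To see this, subdivide finely, move the vertices to nearest points of $X$, and extend over successive skeleta using $LC^{n-1}$.

For (1), apply this to a complex carrying the cycle and use the straight-line homotopy.

For (2), take a finite complex of dimension at most $n+1$ carrying a bounding chain. Subdivide until its simplices have images of diameter less than $\theta$. Move its $n$-skeleton into $X$, keeping the cycle fixed. The boundaries of the $(n+1)$-simplices are the required spheres. ∎

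The next lemma is the local Hurewicz theorem. A *disc with holes* is $D^{n+1}$ with the interiors of finitely many disjoint round interior balls removed.

**Lemma 3.2.** *For every $\varepsilon>0$ there is $\delta\in(0,\varepsilon]$ such that, for every $x\in X$:*

1. *every singular $n$-cycle in $B(x,\delta)$ is homologous in $B(x,\varepsilon)$ to a sphere;*
2. *if a sphere $\beta$ is homologous in $B(x,\delta)$ to a sum of spheres $\beta_1+\dots+\beta_m$, then some map of a disc with $m$ holes into $B(x,\varepsilon)$ restricts to $\beta$ on the outer boundary and to the $\beta_i$ on the inner boundaries.*

*Proof.* Choose $\delta=r_0\le\dots\le r_n=\varepsilon$, independent of $x$, such that for $j<n$ every map $S^j\to B(x,r_j)$ is null-homotopic in $B(x,r_{j+1})$.

By induction on $j<n$, choose for each singular $j$-simplex of $B(x,\delta)$ a homotopy in $B(x,r_{j+1})$ to the constant simplex at $x$, compatibly with faces. For a constant simplex, use the path chosen for its vertex. By homotopy extension, continue these choices to the simplices of dimensions $n$ and $n+1$.

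Each $n$-simplex is thereby deformed to one representing an element of the abelian group $\pi_n(B(x,\varepsilon),x)$. By the homotopy addition theorem, this gives a homomorphism
$$\lambda:H_n(B(x,\delta))\to\pi_n(B(x,\varepsilon),x).$$
Its composite with the Hurewicz map is induced by inclusion, which proves (1).

For a sphere $\beta$, the element $\lambda(\beta)$ is $\beta$ transported to $x$ along a path. Under the hypothesis of (2) we have $\lambda(\beta)=\sum\lambda(\beta_i)$, and this equality gives the required map. ∎

### 3.3. Representing and filling small spheres

For $U=X$, the following lemma is a case of a theorem of Eda and Kawamura [8].

**Lemma 3.3.** *If $U\subset X$ is open and $\operatorname{supp}\alpha\subset U$, then $\alpha=[z]$ for a singular cycle $z$ in $U$.*

*Proof.* Let $C=\operatorname{supp}\alpha$, which we may assume nonempty, and regard $\alpha$ as an element of $M(C)$. Choose $\eta_k\downarrow0$ such that $X\cap O_{\eta_1}(C)\subset U$ and Lemma 3.1 holds for $(\eta,\theta)=(\eta_k,\eta_{k+1})$.

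By Lemma 3.1(1), the image of $\alpha$ in $H_n(O_{\eta_{k+1}}(C))$ is represented by a cycle $z_k$ in $X\cap O_{\eta_{k+1}}(C)$. Then $[z_k]\to\alpha$. By Lemma 3.1(2), $z_{k+1}-z_k$ is homologous in $X\cap O_{\eta_k}(C)$ to a finite sum of spheres of diameter less than $\eta_k$. Listing all these spheres, we obtain
$$\alpha=[z_1]+\sum_i[\beta_i],$$
where the $\beta_i$ lie in $U$, and their diameters and their distances to $C$ tend to $0$.

Absorb finitely many $\beta_i$ into $z_1$. Using short paths, we may then assume that the others are based at points of $C$. By the Hahn–Mazurkiewicz theorem, $X$ is the image of a path. Subdividing that path shows that finitely many paths in $U$ cover $C$. So it suffices to represent $\sum_i[\beta_i]$ when each $\beta_i$ is based at a point $p(t_i)$ of a single path $p:I\to U$.

Choose disjoint closed discs $D_i\subset S^n$ and a map $t:S^n\to I$ equal to $t_i$ on $D_i$. To obtain these, take a monotone surjection $I\to I$ under which each $t_i$ has a nondegenerate interval as preimage. Compose it with a height function, and place the discs in the resulting bands.

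Let $\beta^{(m)}$ be $\beta_i$ on $D_i$ for $i\le m$, with $\partial D_i$ collapsed to the basepoint, and let it be $p\circ t$ elsewhere. Then $[\beta^{(m)}]=\sum_{i\le m}[\beta_i]$. The maps $\beta^{(m)}$ converge uniformly to a sphere in $U$, whose class is $\sum_i[\beta_i]$. ∎

**Lemma 3.4.** *Let $U=\bigcup_aU_a$ be a union of open subsets of $X$. Every invisible cycle in $U$ is homologous in $U$ to a finite sum of invisible cycles, each lying in one $U_a$.*

*Proof.* By compactness and induction, it suffices to treat $U=U_1\cup U_2$. Let the invisible cycle $z$ lie in a compact set $C\subset U$. By (3.1), it bounds in every $O_\theta(C)$. Lemma 3.1(2), with $\eta$ small, shows that $z$ is homologous in $U$ to $z_1+z_2$, where $z_i$ is a cycle in $U_i$.

The class $[z_1]=-[z_2]$ is supported in $U_1\cap U_2$. By Lemma 3.3 it equals $[w]$ for a cycle $w$ in $U_1\cap U_2$. The cycles $z_1-w$ and $z_2+w$ are as required. ∎

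**Proposition 3.5.** *For every $\varepsilon>0$ there is $\delta>0$ such that, for every $x\in X$:*

1. *every $\alpha\in M(X)$ supported in $B(x,\delta)$ is the class of a sphere in $B(x,\varepsilon)$;*
2. *every invisible sphere in $B(x,\delta)$ extends to a map $D^{n+1}\to B(x,\varepsilon)$.*

*Moreover, the natural map $H_n(X)\to M(X)$ is an isomorphism.*

*Proof.* Statement (1) follows from Lemmas 3.3 and 3.2(1).

Apply Lemma 3.4 to a cover by sufficiently small balls, and then apply Lemma 3.2(1). This gives:

$(*)$ For every open $V\subset X$ and $\eta>0$, each invisible cycle in $V$ is homologous in $V$ to a finite sum of invisible spheres of diameter less than $\eta$.

To prove (2), put $\varepsilon_j=2^{-j}\varepsilon/6$ for $j\ge0$. Let $\delta_j$ correspond to $\varepsilon_j$ in Lemma 3.2, and take $\delta=\delta_0$. A *sphere of level $j$* is an invisible sphere together with a center $x'$ such that the sphere lies in $B(x',\delta_j)$.

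By $(*)$ and Lemma 3.2(2), a sphere of level $j$ with center $x'$ extends to a map of a disc with holes into $B(x',\varepsilon_j)$ whose inner boundaries are spheres of level $j+1$. We take the center of each new sphere on its image. Starting from the given sphere of level $0$, repeat this in every hole.

Define $\Psi_j:D^{n+1}\to\mathbb R^\ell$ by using the map already constructed outside the holes of level $j$, and coning each such hole linearly to its center. Outside these holes, $\Psi_{j+1}=\Psi_j$. On each of them, both maps take values in the same Euclidean ball of radius $\varepsilon_j$. Hence $\|\Psi_{j+1}-\Psi_j\|\le2\varepsilon_j$, and the maps converge uniformly.

The image of $\Psi_j$ lies in $O_{\delta_j}(X)$, so the limit maps into $X$. It extends the given sphere and stays within $\varepsilon_0+2\sum_j\varepsilon_j<\varepsilon$ of $x$. This proves (2).

Finally, $H_n(X)\to M(X)$ is surjective by Lemma 3.3, and injective by $(*)$ and (2). ∎

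**Corollary 3.6.** *A point $x$ lies in $\mathbf w_n(X)$ if and only if some sequence of spheres with nonzero classes in $M(X)$ converges to $x$. The set $\mathbf w_n(X)$ is closed, and its complement is an ANR.*

*Proof.* Spheres converging to $x$ can be based at $x$ using short paths. A sphere with nonzero class is essential, and the converse holds for small spheres by Proposition 3.5(2). This proves the first statement, and closedness follows by a diagonal argument.

By Proposition 3.5(2), the complement is $LC^n$. A metric $LC^n$ space of dimension at most $n$ is an ANR [10, Chapter V]. ∎

## 4. The Hopf form

Let $X$ be a compact metric space of dimension at most $n$, and let $\gamma:S^{2n-1}\to X$ have mapping cone $C_\gamma$. Since $n\ge2$, the exact sequence of $(C_\gamma,X)$ gives
$$\check H^n(C_\gamma)\cong\check H^n(X),\qquad \check H^{2n}(C_\gamma)\cong\mathbb Z.$$
Write $\bar u$ for the extension of $u\in\check H^n(X)$ to $C_\gamma$. As for the Hopf invariant, define
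$$h_\gamma(u,v)=\bar u\smile\bar v\in\mathbb Z.$$
This bilinear form depends only on the free homotopy class of $\gamma$. For a map $f:X\to Y$ of such spaces,
$$h_{f\gamma}(u,v)=h_\gamma(f^*u,f^*v).\tag{4.1}$$

In the next two lemmas, $X$ is as in Section 3. The use of infinite sums of Whitehead products goes back to Barratt and Milnor [1]. The finiteness argument in Lemma 4.1 is related to Melikhov's proof of their theorem by linking numbers [14, Theorem 1.1].

**Lemma 4.1.** *Let $U,U'\subset X$ be open sets with disjoint closures. There are no infinite sequences $u_p\in J(U)$ and $v_q\in J(U')$ such that $h_\gamma(u_p,v_q)\ne0$ exactly when $p=q$.*

*Proof.* Write $S^{2n-1}=L\cup L'$, where $L$ and $L'$ are subcomplexes of a fine triangulation with $\gamma(L)\subset X\setminus U$ and $\gamma(L')\subset X\setminus U'$. The closed sets
$$D=(X\setminus U)\cup\operatorname{cone}(L),\qquad D'=(X\setminus U')\cup\operatorname{cone}(L')$$
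cover $C_\gamma$. Here the cone on the empty set means the vertex. The mapping cone sequence for pairs is exact:
$$\check H^n(C_\gamma,D)\to\check H^n(X,X\setminus U)\to H^n(S^{2n-1},L).$$

Let $K\subset J(U)$ be the image of the first group. The last group is finitely generated, so $J(U)/K$ is finitely generated, say of rank $r$. Define $K'\subset J(U')$ and $r'$ in the same way. For $u\in K$ and $v\in K'$, the product $\bar u\smile\bar v$ comes from $\check H^{2n}(C_\gamma,D\cup D')=0$. Thus $h_\gamma(K,K')=0$.

It follows that every finite matrix $(h_\gamma(u_p,v_q))$, with $u_p\in J(U)$ and $v_q\in J(U')$, has rank at most $r+r'$. ∎

**Lemma 4.2.** *If two sequences of spheres $\beta_m$ and $\beta_m'$ converge to the same point of $X$, then there is $\gamma:S^{2n-1}\to X$ with*
$$h_\gamma(u,v)=\sum_m\Big([\beta_m](u)\,[\beta'_m](v)+(-1)^n[\beta'_m](u)\,[\beta_m](v)\Big).$$

*Proof.* Base the spheres at their limit point using short paths. They then define a map $b:E\to X$ that restricts to $\beta_m$ on $S_{2m-1}$ and to $\beta_m'$ on $S_{2m}$.

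Choose a sequence of disjoint discs in $S^{2n-1}$. Let $w:S^{2n-1}\to E$ map the $m$th disc into $S_{2m-1}\vee S_{2m}$ by the Whitehead product of the two inclusions, and map everything else to $o$. This map is continuous because the spheres shrink.

Any two classes in $\check H^n(E)$ are pulled back under the retraction onto some finite wedge $S_1\vee\dots\vee S_{2r}$. The composite of $w$ with this retraction is, up to homotopy, the attaching map of the top cell in the connected sum of $r$ copies of $S^n\times S^n$. With suitable orientations, the cup product of that manifold and (4.1) give the formula for $\gamma=bw$. ∎

## 5. Proof of Theorem A

Let $f:X\to Y$ be as in Theorem A, and put $W=\mathbf w_n(Y)$. A weak homotopy equivalence induces isomorphisms on singular homology. So by Proposition 3.5,
$$f_*:M(X)\to M(Y)$$
is a continuous bijective homomorphism. By the open mapping theorem for Polish groups, it is a homeomorphism. For a sphere $\beta$ in $Y$, put
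$$\Sigma(\beta)=\operatorname{supp}\big(f_*^{-1}[\beta]\big)\subset X.$$

### 5.1. The inverse of $f_*$ is local

**Lemma 5.1.** *Let spheres $\beta_k$ converge to a point of $Y$. There are no open sets $U,U'\subset X$ with disjoint closures such that each meets $\Sigma(\beta_k)$ for infinitely many $k$.*

*Proof.* Suppose that there are, and put $\alpha_k=f_*^{-1}[\beta_k]$. Then $\alpha_k\to0$. Infinitely many $\alpha_k$ are nonzero on $J(U)$, and infinitely many are nonzero on $J(U')$.

We choose indices $k_1<k_2<\cdots$ and classes $u_r$, in $J(U)$ for odd $r$ and in $J(U')$ for even $r$, such that
$$\alpha_{k_r}(u_s)\ne0\iff r=s.\tag{5.1}$$
Suppose the first $r-1$ choices have been made and $r$ is odd; the even case is the same. Let $K\subset J(U)$ be the common kernel of $\alpha_{k_1},\dots,\alpha_{k_{r-1}}$. The quotient $J(U)/K$ embeds in $\mathbb Z^{r-1}$, so $J(U)$ is generated by $K$ and a finite set. For large $k$, the functional $\alpha_k$ kills that finite set and $u_1,\dots,u_{r-1}$. Choose such a $k=k_r>k_{r-1}$ for which $\alpha_k$ is nonzero on $J(U)$. It is then nonzero on some $u_r\in K$. This completes the induction.

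Pass to the subsequence, so that $k_r=r$. Let $\gamma:S^{2n-1}\to Y$ be given by Lemma 4.2 for the pairs $(\beta_{2m-1},\beta_{2m})$. Since $f$ is surjective on $\pi_{2n-1}$, we have $\gamma\simeq f\gamma'$ for some $\gamma':S^{2n-1}\to X$. Define a bilinear form on $\check H^n(X)$ by
$$b(u,v)=\sum_m\Big(\alpha_{2m-1}(u)\alpha_{2m}(v)+(-1)^n\alpha_{2m}(u)\alpha_{2m-1}(v)\Big).$$
Each such sum is finite because $\alpha_k\to0$.

By (4.1), the form $c=h_{\gamma'}-b$ satisfies $c(f^*u,f^*v)=0$ for all $u,v\in\check H^n(Y)$. For fixed $v$, the functional $c(\,\cdot\,,f^*v)\in M(X)$ therefore lies in $\ker f_*=0$. Hence, for every $u\in\check H^n(X)$, the functional $c(u,\,\cdot\,)$ also lies in $\ker f_*=0$. So $h_{\gamma'}=b$.

By (5.1), $h_{\gamma'}(u_{2p-1},u_{2q})\ne0$ exactly when $p=q$. This contradicts Lemma 4.1. ∎

For a countable family of sets $A_i$ and points $y_i$, write $A_i\rightsquigarrow y_i$ if, for each $\varepsilon>0$, we have $A_i\subset B(y_i,\varepsilon)$ for all but finitely many $i$. For maps, the notation refers to their images.

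**Proposition 5.2.** *There is a continuous map $\sigma:W\to\mathbf w_n(X)$ with $f\sigma=\mathrm{id}_W$ and the following property. If $y_k\in W$ and spheres $\beta_k\rightsquigarrow y_k$, then for all large $k$ there are spheres $a_k$ in $X$ with*
$$f_*[a_k]=[\beta_k],\qquad a_k\rightsquigarrow\sigma(y_k).$$

*Proof.* For $y\in W$, choose spheres $\beta_k\to y$ with nonzero classes, using Corollary 3.6. The sets $\Sigma(\beta_k)$ are nonempty. By compactness and Lemma 5.1, they converge to a single point, which we call $\sigma(y)$. Interleaving two sequences and applying Lemma 5.1 again gives
$$\Sigma(\beta_k')\rightsquigarrow\sigma(y)\quad\text{for every sequence of spheres }\beta_k'\to y.\tag{5.2}$$

By Proposition 3.5(1) and Corollary 3.6, $\sigma(y)\in\mathbf w_n(X)$. The nonempty set $\operatorname{supp}[\beta_k]$ lies both in the image of $\beta_k$ and in $f(\Sigma(\beta_k))$. Hence $f\sigma(y)=y$.

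To prove continuity, let $y_k\to y$ in $W$. Choose a sphere $\beta_k'$ in $B(y_k,1/k)$ with $\emptyset\ne\Sigma(\beta_k')\subset B(\sigma(y_k),1/k)$. Then (5.2) gives $\sigma(y_k)\to\sigma(y)$.

Finally, suppose $\beta_k\rightsquigarrow y_k$. Along any subsequence on which $y_k$ converges, (5.2) and continuity give $\Sigma(\beta_k)\rightsquigarrow\sigma(y_k)$. Since $W$ is compact, this holds for the whole sequence. Proposition 3.5(1) now supplies the $a_k$. ∎

### 5.2. A homotopy inverse

**Proposition 5.3.** *There is a map $g:Y\to X$ with $g|_W=\sigma$ and $fg\simeq\mathrm{id}_Y$.*

*Proof.* If $W=\emptyset$, then $Y$ is an ANR and has the homotopy type of a CW complex, so the statement is standard. If $W=Y$, take $g=\sigma$. Otherwise put $O=Y\setminus W$ and $r(y)=\operatorname{dist}(y,W)$.

**Step 1: a polyhedral model for $O$.** Let $\mathcal U$ be the cover of $O$ by the balls $B(y,r(y)/10)$. By Corollary 3.6, $O$ is an ANR. Take a sufficiently fine locally finite open cover $\mathcal V$ of $O$ whose nerve $N$ has dimension at most $n$. The standard domination of an ANR by nerves [10, Chapter IV] gives maps $p:O\to N$ and $s:N\to O$ with two properties.

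- There is a homotopy from $sp$ to $\mathrm{id}_O$, each of whose tracks lies in a member of $\mathcal U$.
- For each simplex $\tau=\{V_0,\dots,V_j\}$, the set $s(\tau)\cup V_0\cup\dots\cup V_j$ lies in a member of $\mathcal U$.

Members of $\mathcal U$ have compact closure in $O$, so $N$ is locally finite. The homotopy moves each $y$ by less than $r(y)/2$, so it extends continuously over $W$ as the stationary homotopy.

If $s(\tau)$ meets $\{r\ge\varepsilon\}$, then all vertices of $\tau$ are subsets of the compact set $\{r\ge\varepsilon/2\}$. There are only finitely many such $\tau$. Also $\operatorname{diam}s(\tau)\le\operatorname{dist}(s(\tau),W)$. Choosing $y_\tau\in W$ nearest to $s(\tau)$, we therefore have
$$s(\tau)\rightsquigarrow y_\tau.$$
By local finiteness, the points $y_{\tau'}$ for the faces $\tau'$ of $\tau$ satisfy $\{y_{\tau'}\}\rightsquigarrow y_\tau$. By uniform continuity, also $\{\sigma(y_{\tau'})\}\rightsquigarrow\sigma(y_\tau)$.

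**Step 2: lifting near $W$.** On a subcomplex containing all but finitely many simplices of $N$, we construct a map $g'$ into $X$ and a homotopy $G$ from $fg'$ to $s$, such that
$$g'(\tau)\rightsquigarrow\sigma(y_\tau),\qquad G(\tau\times I)\rightsquigarrow y_\tau.\tag{5.3}$$
We proceed by induction on skeleta. At each of the finitely many stages we may discard finitely many simplices, together with all simplices containing them.

For a vertex $v$, put $g'(v)=\sigma(y_v)$. Join $fg'(v)=y_v$ to $s(v)$ by a short path.

Let $\tau$ range over the $j$-simplices, where $1\le j\le n$. Since $X$ is $LC^{n-1}$, we can extend $g'$ over all but finitely many of them with $g'(\tau)\rightsquigarrow\sigma(y_\tau)$. The maps $fg'$ on $\tau\times\{0\}$, $G$ on $\partial\tau\times I$, and $s$ on $\tau\times\{1\}$ combine to give maps
$$\beta_\tau:\partial(\tau\times I)\cong S^j\to Y,\qquad \beta_\tau\rightsquigarrow y_\tau.$$
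If $j<n$, the $LC^{n-1}$ property of $Y$ gives extensions satisfying (5.3).

If $j=n$, Proposition 5.2 gives, for all but finitely many $\tau$, spheres $a_\tau\rightsquigarrow\sigma(y_\tau)$ with $f_*[a_\tau]=[\beta_\tau]$. Change $g'$ in the interior of $\tau$ by inserting $a_\tau$ along a short path, with the orientation that subtracts $f_*[a_\tau]$ from $[\beta_\tau]$. The estimate on $g'$ is preserved. The new spheres $\beta_\tau$ are invisible and still satisfy $\beta_\tau\rightsquigarrow y_\tau$. Proposition 3.5(2) now gives extensions satisfying (5.3).

**Step 3: the remaining simplices.** Because $f$ is a weak homotopy equivalence, a lift of $s$ up to homotopy on a subcomplex extends, together with its homotopy, to all of $N$. This is the homotopy extension and lifting property [13, Chapter 10]. Extend $g'$ and $G$ in this way. Only finitely many simplices are added, so (5.3) still holds.

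**Step 4: continuity at $W$.** Define $g=g'p$ on $O$ and $g=\sigma$ on $W$. Suppose $y_i\in O$ converges to $y\in W$, and choose simplices $\tau_i$ containing $p(y_i)$. Then $sp(y_i)\to y$. Each $s(\tau)$ is a compact subset of $O$, so no simplex occurs infinitely often among the $\tau_i$. Hence $y_{\tau_i}\to y$.

By (5.3), $g(y_i)\to\sigma(y)$, and $G(p(y_i),t)\to y$ uniformly in $t$. Thus $g$ is continuous, and $G(p(\cdot),t)$ extends over $W$ as the stationary homotopy. Following it by the homotopy of Step 1 gives $fg\simeq\mathrm{id}_Y$. ∎

Since $fg\simeq\mathrm{id}_Y$, the map $g$ is also a weak homotopy equivalence. Proposition 5.3, applied to $g$, gives $f':X\to Y$ with $gf'\simeq\mathrm{id}_X$. Then $f\simeq fgf'\simeq f'$, so $gf\simeq\mathrm{id}_X$. Hence $f$ is a homotopy equivalence.

Proposition 5.2, applied to $g$, shows that $g(W)\supset\mathbf w_n(X)$. So $\sigma=g|_W$ maps $W$ onto $\mathbf w_n(X)$. As $f\sigma=\mathrm{id}_W$, the maps $\sigma$ and $f|_{\mathbf w_n(X)}$ are inverse homeomorphisms. This proves Theorem A and completes the proof of the Main Theorem. ∎

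## 6. A remaining question

Consider the special case of maps to a point. A weakly contractible $LC^k$ continuum of dimension at most $d$ is contractible when $k\ge d-1$, by the Main Theorem. It need not be contractible when $k\le d-3$, by Theorem C. We do not settle this special case for $k=d-2$. In particular, we do not know whether every weakly contractible two-dimensional Peano continuum is contractible.

## References

1. M. G. Barratt and J. Milnor, *An example of anomalous singular homology*, Proc. Amer. Math. Soc. 13 (1962), 293–297.
2. H. Bass, *K-theory and stable algebra*, Publ. Math. IHÉS 22 (1964), 5–60.
3. J. Brazas and A. Mitra, *Higher-homotopy wild sets*, arXiv:2505.23665.
4. J. Brazas and A. Mitra, *Transfinitely iterated wild sets*, arXiv:2604.14929.
5. J. Cossey, K. W. Gruenberg and L. G. Kovács, *The presentation rank of a direct product of finite groups*, J. Algebra 28 (1974), 597–603.
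6. K. Eda, *Homotopy types of one-dimensional Peano continua*, Fund. Math. 209 (2010), 27–42.
7. K. Eda, U. H. Karimov and D. Repovš, *A nonaspherical cell-like 2-dimensional simply connected continuum and related constructions*, Topology Appl. 156 (2009), 515–521.
8. K. Eda and K. Kawamura, *The surjectivity of the canonical homomorphism from singular homology to Čech homology*, Proc. Amer. Math. Soc. 128 (2000), 1487–1495.
9. K. Eda and K. Kawamura, *Homotopy and homology groups of the n-dimensional Hawaiian earring*, Fund. Math. 165 (2000), 17–28.
10. S.-T. Hu, *Theory of Retracts*, Wayne State University Press, 1965.
11. U. H. Karimov and D. Repovš, *On noncontractible compacta with trivial homology and homotopy groups*, Proc. Amer. Math. Soc. 138 (2010), 1525–1531.
12. C. Kent, *Homotopy type of planar Peano continua*, Adv. Math. 391 (2021).
13. J. P. May, *A Concise Course in Algebraic Topology*, University of Chicago Press, 1999.
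14. S. A. Melikhov, *Steenrod homotopy*, Russian Math. Surveys 64 (2009), 469–551; arXiv:0812.1407.
15. R. B. Warfield, Jr., *Stable equivalence of matrices and resolutions*, Comm. Algebra 6 (1978), 1811–1828.
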